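\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Generalized Augmented Alternating Links]
{Generalized Augmented Alternating Links \\ and Checkerboard Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A generalized augmented alternating link consists of a prime non-split alternating link, other than a 2-braid, together with trivial components perpendicular to the projection plane, each of which may encircle many strands. Adams proved that these links are hyperbolic. We give a short proof, using an Euler characteristic count in the two checkerboard polyhedra of the alternating link and the linking numbers of the added components.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

By work of Thurston \cite{Thurston}, a link in $S^3$ is hyperbolic provided its exterior contains no essential sphere or torus and is not Seifert fibered. Menasco \cite{Men} verified these conditions for prime non-split alternating links other than 2-braids. In \cite{Adams1}, Adams showed that hyperbolicity survives the addition of vertical components that each encircle two strands. The resulting links play a central role in Lackenby's volume bounds \cite{Lack}.

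In \cite{Adams2}, Adams allowed each vertical component to encircle any number of strands, and proved that these generalized augmented alternating links are again hyperbolic. That is the only earlier proof we know of in this generality. The extension to thickened surfaces in \cite{ACL} takes the theorem in $S^3$ as an input.

The argument in \cite{Adams2} has four stages. It shows that the punctured disks bounded by the vertical components are incompressible, that every essential torus is meridionally compressible, that the link is prime, and that there are no other essential annuli. The second and third stages require a case analysis of the ways in which vertical components can block Menasco's moves at crossing bubbles.

In this paper, we replace all of this by a study of one closed surface. We leave the vertical components as arcs in the two checkerboard polyhedra of the alternating link. An Euler characteristic count excludes essential spheres, and shows that an essential torus is built entirely of annuli or entirely of squares. In the first case the torus is parallel to a vertical component. In the second, an innermost square either encloses a vertex or does not. If one does, the torus is parallel to a component of the alternating link. If none does, two vertical components have linking number $\pm1$, which is impossible. We need no surfaces with boundary on the link and no meridional compressions, and the vertical components need not be in minimal position.

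Several of the tools are borrowed. The polyhedra are due to Thurston and Menasco \cite{Men2}, and squares in them were studied in \cite{Lack}. The count in Lemma \ref{count} is the combinatorial area of Casson and Lackenby \cite{Lack2} with all angles right angles, in the form developed for pieces that are not simply connected by Futer and Gu\'eritaud \cite{FG} and by Howie and Purcell \cite{HP}. Angle structures were applied to augmented links in the thickened torus by Kwon and Tham \cite{KT}. The first step of Lemma \ref{cap} is Menasco's innermost curve argument \cite{Men}, and the triviality of the link formed by the vertical components is also exploited in \cite{Adams2}. What we add is the short treatment of the tori that the count leaves behind, and in particular the Hopf band argument at the end.

\section{Hyperbolicity}

Let $J$ be a prime non-split alternating link that is not a 2-braid. Regard a reduced alternating projection of $J$ as a 4-regular graph $\Gamma$ in the projection sphere $S^2$, with $J \subset S^2 \times (-1,1)$. Because the projection is reduced, the four regions at each vertex are distinct. By Theorem 1 of \cite{Men}, $\Gamma$ is connected, and no simple closed curve that crosses it twice has vertices on both sides. Hence each region is a disk bounded by an embedded cycle, and \emph{two regions share at most one edge}.

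Choose disjoint arcs $\gamma_1,\dots,\gamma_n$ in $S^2$ that avoid the vertices. We require that each arc join two distinct regions that do not share an edge, and that no two arcs join the same pair of regions. The curves $C_i=\partial(\gamma_i\times[-1,1])$ are the \emph{vertical components}, and $J'=J\cup C_1\cup\dots\cup C_n$ is a \emph{generalized augmented alternating link}. The $C_i$ bound disjoint disks, so they are unknotted and have pairwise linking number zero. In \cite{Adams2}, each $\gamma_i$ is also required to cross $\Gamma$ minimally. We will not use this.

\begin{thm}[Adams]\label{main}
Every generalized augmented alternating link $J'$ built from a reduced alternating projection of a prime, non-split, non-2-braid alternating link $J$ is hyperbolic.
\end{thm}

Besides Thurston's criterion, we use Menasco's theorem \cite{Men} that $J$ is hyperbolic, though only to exclude a Seifert fibration. We also use the following standard description of $S^3-J$ (see \cite{Men2}, \cite[Section 3]{Lack} or \cite[Theorem 11.6]{Pur}).

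The two checkerboard surfaces meet in one \emph{crossing arc} at each crossing. They cut $S^3-J$ into two polyhedra $P_+$ and $P_-$, each a ball with a copy of $\Gamma$ on its boundary and with the vertices removed. Direct each edge of $\Gamma$ from its overcrossing end to its undercrossing end. At each vertex, two opposite edges enter and the other two leave, so the boundary of each face is a directed cycle. Each face of $P_+$ is glued to the same face of $P_-$ by rotating one step forward along this cycle. The crossing arc at a vertex $v$ is formed from the two edges of $P_+$ that enter $v$ and the two edges of $P_-$ that leave $v$. Reversing all directions exchanges the roles of $P_+$ and $P_-$.

Each $C_i$ misses the crossing arcs and meets the faces in two \emph{punctures}, one at each end of $\gamma_i$. It meets each polyhedron in a single arc, which we call a \emph{strand}. The strands in each polyhedron form a trivial tangle.

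Let $M=S^3-J'$, and suppose that $M$ contains an essential sphere or torus $T$. We take $T$ to be a sphere if possible. Among all such surfaces transverse to the faces and edges, choose $T$ to minimize first its number of points on crossing arcs, and then its number of circles of intersection with faces. Then:
\begin{itemize}
\item[$(*)$] \emph{If a disk in a face is bounded by a circle of $T$, or by an arc of $T$ and a segment of an edge, then it contains a puncture.}
\end{itemize}
Indeed, given an unpunctured disk of the second kind, an isotopy across it removes at least two points of $T$ from a crossing arc. Given one of the first kind, surger $T$ along an innermost such disk. If $T$ is a sphere, one of the two resulting spheres is essential. If $T$ is a torus, then $M$ is irreducible and $T$ is incompressible, so we obtain a sphere and a torus isotopic to $T$. Each outcome contradicts minimality.

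Call the components of $T\cap P_\pm$ \emph{pieces}, and call the points where a piece meets edges its \emph{corners}. A \emph{square} is a disk piece with four corners. Suppose that a disk $\Delta\subset\partial P_\pm$ has the same boundary as a disk piece. The two disks bound a ball in $P_\pm$, the \emph{ball of} $\Delta$. Since strands miss $T$, a strand with one endpoint in $\Delta$ lies in this ball and has both endpoints in $\Delta$. We then say that $\Delta$ \emph{holds} the strand.

\begin{lemma}\label{count}
The surface $T$ is a torus. Either all of its pieces are squares, or all are annuli without corners.
\end{lemma}

\begin{proof}
The complement of a trivial tangle is a handlebody, which contains no essential sphere and no incompressible torus. So every piece has boundary.

By the checkerboard coloring, a disk piece has an even number of corners. If it has fewer than four, its boundary lies in one face or crosses one edge twice. That boundary then bounds a disk $\Delta\subset\partial P_\pm$ contained in one face or in two adjacent faces. Such a disk cannot hold a strand, so it has no punctures, contrary to $(*)$. Thus every disk piece has at least four corners.

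The faces meet $T$ in circles and a 4-regular graph. If this graph has $k$ vertices, its Euler characteristic is $-k$, and the pieces have $4k$ corners in all. Writing $c(Q)$ for the number of corners of a piece $Q$, we obtain
\[
0\le \chi(T)=\sum_Q \Bigl(\chi(Q)-\frac{c(Q)}{4}\Bigr).
\]
No term is positive, so all of them vanish. Hence $T$ is a torus, and each piece is a square or an annulus without corners. Pieces of different kinds cannot be adjacent, and $T$ is connected.
\end{proof}

\begin{lemma}\label{annuli}
The pieces of $T$ are squares.
\end{lemma}

\begin{proof}
Suppose they are annuli. Then the union of $J$ and the crossing arcs, which is connected, lies on one side of $T$. Let $X$ be the other side.

The torus meets the faces in circles. Since $C_i$ meets each face at most once, a circle has linking number $\pm1$ with $C_i$ if it encloses a puncture of $C_i$ in its face, and $0$ otherwise. The circles are all parallel on $T$, so they all enclose punctures of the same set $\mathcal C$ of vertical components. By $(*)$, $\mathcal C$ is nonempty, and so the circles are essential on $T$.

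An innermost circle bounds a disk $E$ in its face, and the side $V$ of $T$ containing $E$ is a solid torus with meridian disk $E$. Each $C_i\in\mathcal C$ meets $E$ exactly once, so it is obtained from a core of $V$ by tying in a local knot. As $C_i$ is unknotted, additivity of genus shows that $V$ is unknotted and that $C_i$ is a core of $V$.

In particular $X$ is a solid torus. Since $T$ is incompressible, $X$ contains some $C_j$. The boundaries of the faces lie outside $X$, so each of the two punctures of $C_j$ is enclosed by a circle. Thus $C_j\in\mathcal C$, whence $X=V$ and $C_j$ is a core of $X$. Any other vertical component in $X$ would likewise belong to $\mathcal C$. It would have a puncture inside each of those two circles, and so would join the same pair of regions as $C_j$. Therefore $X\cap J'=C_j$ and $T$ is boundary-parallel, a contradiction.
\end{proof}

From now on, a \emph{curve} means the boundary of a square, viewed on $\partial P_+$ or $\partial P_-$. A disk in $\partial P_\pm$ bounded by a curve is \emph{innermost} if its interior meets no curve, and \emph{thin} if it contains no vertex. Two thin disks in the same polyhedron cannot cover its boundary, so they are disjoint or nested.

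\begin{lemma}\label{curves}\leavevmode
\begin{enumerate}
\item[(a)] A curve that crosses two opposite edges at a vertex $v$ crosses each of the four edges at $v$ once. So it bounds a disk made of four triangles with apex $v$, which we call \emph{sectors}.
\item[(b)] A thin disk is cut by segments of two different edges into a rectangle and two half-disks, which we call its \emph{ends}. It holds exactly one strand, and this strand joins the two ends.
\item[(c)] If an arc of $T$ in a face has both endpoints on one edge, then the half-disk it cuts off is an end of a thin disk.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The curve has four arcs and visits the four distinct faces at $v$. Colors alternate along it, so it visits them in cyclic order. Consecutive faces share only their edge at $v$.

(b) The disk meets $\Gamma$ in two segments. These cut it into a rectangle in a face $F$ and two ends in faces $G$ and $G'$ adjacent to $F$. By $(*)$ it holds a strand, and any strand that it holds must join $G$ to $G'$. Hence $G\ne G'$, the segments lie on different edges, and there is only one such strand.

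(c) On the curve containing the given arc, the two neighboring arcs lie in the same face $F$. So the remaining two corners lie on the unique edge between $F$ and the face of the fourth arc. Thus the curve crosses every edge an even number of times. As $\Gamma$ is connected, all vertices lie on one side of the curve, and the other side is thin. By (b), the given arc cuts off one of its ends.
\end{proof}

\begin{lemma}\label{cap}
Every innermost disk is thin.
\end{lemma}

\begin{proof}
Call an innermost disk that contains a vertex a \emph{cap}. Suppose that $\Delta$ is a cap. By symmetry, we may assume that it lies in $\partial P_+$.

We first show that $\Delta$ consists of four sectors. Following a directed Euler circuit of $\Gamma$ from $\partial\Delta$ to a vertex in $\Delta$, we find a segment of an edge that runs within $\Delta$ from $\partial\Delta$ to its head $v$. The other edge entering $v$ represents the same crossing arc, so it too meets $T$. Its last point on $T$ lies on $\partial\Delta$, because $\Delta$ is innermost. Now Lemma \ref{curves}(a) applies.

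Next we show that caps propagate. Let $e$ be an edge leaving $v$, with head $u$. The gluing carries the two sectors of $\Delta$ that flank $e$ to two sectors at $u$ in $\partial P_-$, which again flank $e$. These sectors meet $T$ only in their bounding arcs. So both arcs end at the last point of $T$ on $e$, and they belong to one curve. Their other endpoints lie on the two edges leaving $u$. By Lemma \ref{curves}(a), this curve bounds a disk of four sectors at $u$, including the two given ones. A second curve inside this disk would miss those two sectors, and so could cross only one edge, contrary to Lemma \ref{curves}(b) and (c). Hence this disk is a cap.

Thus every sector of a cap, in either polyhedron, is glued to a sector of a cap in the other. Let $X$ be the union of the balls of all caps reached from $\Delta$ in this way. Their squares are closed under adjacency, so they make up all of $T$. Each ball, with its vertex removed, is the product of its square with $[0,\infty)$, and these products fit together along the sectors. So $X\cong T\times[0,\infty)$ is a neighborhood of an end of $S^3-J$. Since $T$ is not boundary-parallel in $M$, some $C_i$ lies in $X$.

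The upper strand of $C_i$ is then held by a cap in $\partial P_+$, which we may take to be $\Delta$. Its endpoints lie in non-adjacent faces, hence in opposite sectors. These sectors flank different edges leaving $v$. If $u$ and $u'$ are the heads of those two edges, then in $\partial P_-$ the sectors belong to caps at $u$ and $u'$. The lower strand of $C_i$ joins these caps, so they coincide and $u=u'$. But now $\partial\Delta$ crosses both edges entering $u$. By Lemma \ref{curves}(a), the four edges at $v$ are the four edges at $u$. So $\Gamma$ has only two vertices and $J$ is the Hopf link, which is a 2-braid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first finish showing that $T$ does not exist. The curves on the sphere $\partial P_+$ bound at least two innermost disks, $\Delta$ and $\Delta^*$. By Lemma \ref{cap} they are thin. They are therefore disjoint, and hold strands of different vertical components $C$ and $C^*$.

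Let $H$ and $H'$ be the ends of $\Delta$. By Lemma \ref{curves}(c), each is also an end of a thin disk in $\partial P_-$. Both of these thin disks hold the lower strand of $C$, so they are nested. If they were distinct, the boundary of the smaller would pass through the interior of $H$ or $H'$, but these interiors miss $T$. So a single thin disk $\Delta_-\subset\partial P_-$ has ends $H$ and $H'$.

The squares bounded by $\partial\Delta$ and $\partial\Delta_-$ join along the arcs cutting off $H$ and $H'$ to form an annulus $A\subset T$. The rectangles of $\Delta$ and $\Delta_-$ join along two segments of crossing arcs to form a band $R$ in one checkerboard surface, with $\partial R=\partial A$. In $P_+$, these segments lie on different edges of one face. Such edges have different heads, so $R$ passes through two different crossings. Its rectangles lie in two regions that are opposite one another at both crossings. Hence $R$ is an unknotted band with two half-twists. The half-twists have the same handedness because the projection is alternating, so $R$ is a Hopf band.

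It follows that the two components of $\partial A$ have linking number $\pm1$. In other words, the core $a$ of $A$ has linking number $\pm1$ with a parallel copy of itself on $T$. In particular, $a$ is essential on $T$. Also, $a$ and $C$ each consist of an arc from $H$ to $H'$ in the ball of $\Delta$ and an arc back in the ball of $\Delta_-$. So $a$ is homotopic to $C$ within these two balls, by a homotopy that meets the faces only in $H$ and $H'$ and misses the edges.

In the same way, $\Delta^*$ gives a thin disk $\Delta^*_-$ and an essential curve $a^*\subset T$ homotopic to $C^*$. The disks $\Delta_-$ and $\Delta^*_-$ hold different strands, so they are not nested and must be disjoint. The two homotopies therefore have disjoint images, and
\[
\lk(a,a^*)=\pm\lk(C,C^*)=0.
\]
But $a$ and $a^*$ are disjoint essential curves on a torus. So they are parallel, and $\lk(a,a^*)=\pm1$. This contradiction shows that $M$ contains no essential sphere or torus.

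Finally, suppose that the exterior of $J'$ is Seifert fibered. A regular fiber generates a cyclic normal subgroup of $\pi_1(M)$. Since $\pi_1(M)\to\pi_1(S^3-J)$ is onto, the image of this subgroup is cyclic and normal. The image is nontrivial, because the fiber can be taken to be an essential curve on a boundary torus of the exterior of $J$, and such a torus is incompressible there. But $J$ is hyperbolic, and the fundamental group of a finite-volume hyperbolic 3-manifold has no nontrivial cyclic normal subgroup. So the exterior of $J'$ is not Seifert fibered, and $J'$ is hyperbolic by Thurston's criterion.
\end{proof}

\end{document}
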